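# Riesz transform on Ahlfors regular manifolds with slow diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider complete manifolds with Ricci curvature bounded below, volume growth $r^{d_f}$, and a sub-Gaussian heat kernel upper bound with walk dimension $d_w>2$. For $p>2$, we prove that some such manifold has an $L^p$-bounded Riesz transform if and only if $p$ is smaller than the spectral dimension $2d_f/d_w$. The examples are surfaces modelled on Laakso graphs with shortcuts. They disprove the manifold form of a conjecture of Feneuil, and they show that his unboundedness theorem for slow diffusions needs an additional hypothesis. At and above the spectral dimension, we show that the Riesz inequality forces a heat kernel lower bound, which in turn forces $d_w=2$.

## 1. Introduction and main results

Let $M$ be a complete non-compact Riemannian manifold with Laplace–Beltrami operator $\Delta\le0$, and let $1<p<\infty$. Strichartz [Str83] asked when the following Euclidean inequalities remain true for $u\in C_c^\infty(M)$:

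- (a) the Riesz inequality $(\mathrm R_p)$: $\ \|\nabla u\|_p\le C\|(-\Delta)^{1/2}u\|_p$;
- (b) the reverse Riesz inequality $(\mathrm{RR}_p)$: $\ \|(-\Delta)^{1/2}u\|_p\le C\|\nabla u\|_p$.

The first is equivalent to the $L^p$-boundedness of $\nabla(-\Delta)^{-1/2}$. It extends to the $L^p$-domain of $\Delta$, and by duality it gives $(\mathrm{RR}_{p'})$ for all compactly supported Lipschitz functions.

By a theorem of R. Chen, Jiang, Li and Li [CJLL26], $(\mathrm R_p)$ always holds for $p\le2$. For $p>2$ it depends on the geometry. It holds for some $p>2$ under two-sided Gaussian heat kernel bounds [ACDH04, AC05]. On $\mathbb R^n\#\mathbb R^n$ with $n\ge3$, it holds exactly for $p<n$ [CCH06].

Slow diffusion has been regarded as an obstruction to $(\mathrm R_p)$ for every $p>2$. L. Chen, Coulhon, Feneuil and Russ [CCFR17] proved this for Vicsek manifolds. On Ahlfors regular trees, Baudoin, A. Chen and L. Chen [BCC26] found the power of $-\Delta$ that must replace $1/2$. Feneuil [Fen25, Theorems 1.3 and 1.4] states that doubling, local regularity and a sub-Gaussian upper bound always exclude $(\mathrm R_p)$ for $p>2$. His Conjecture B, formulated for graphs and suggested also for manifolds, says that doubling and $(\mathrm R_p)$ for one $p>2$ imply a Gaussian upper bound. We determine when slow diffusion is an obstruction and when it is not.

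**Setting.** Let $d_f\ge1$ and $d_w\ge2$. The *spectral dimension* is
$$d_s:=2d_f/d_w.$$
We write $d$ for the distance, $m$ for the volume, and $p_t$ for the kernel of $P_t=e^{t\Delta}$. Let $\mathfrak M(d_f,d_w)$ be the class of complete connected manifolds with Ricci curvature bounded below such that
$$m(B(x,r))\asymp r^{d_f}\qquad\text{for } r\ge1, \tag{1.1}$$
$$p_t(x,y)\le Ct^{-d_s/2}\exp\Big(-c\big(d(x,y)^{d_w}/t\big)^{\frac1{d_w-1}}\Big)\qquad\text{for } t\ge1. \tag{1.2}$$
Such a manifold is doubling and stochastically complete, and the Gaussian upper bound holds for $t\le1\vee d(x,y)$ by [LY86]. Thus (1.2) is the usual upper estimate for the scale function $\Psi(r)=r^2\vee r^{d_w}$. We do not assume the lower estimate
$$p_t(x,y)\ge ct^{-d_s/2}\qquad\text{for } t\ge1 \text{ and } d(x,y)\le ct^{1/d_w}. \tag{1.3}$$
For $x=y$ it follows from (1.1) and (1.2); see (4.5).

**Main results.** The critical exponent is the spectral dimension.

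**Theorem 1.1.** *Let $d_f\ge1$, $d_w>2$ and $p\in(2,\infty)$. Some manifold in $\mathfrak M(d_f,d_w)$ satisfies $(\mathrm R_p)$ if and only if $p<d_s$.*

Vicsek manifolds and the trees of [BCC26] have $d_w=d_f+1$. Hence $d_s<2$ there, and the range $2<p<d_s$ is empty. When this range is non-empty, the Riesz and reverse Riesz inequalities can hold together.

**Theorem 1.2.** *Let $d_w>2$ and $2<p<d_s$. There is a surface $M\in\mathfrak M(d_f,d_w)$ of bounded geometry such that*
$$\|\nabla u\|_q\asymp\|(-\Delta)^{1/2}u\|_q\qquad\text{for all } q\in(1,p]\text{ and } u\in C_c^\infty(M).$$

Both $p$ and $d_w$ may be arbitrarily large. Since $p_t(x,x)\asymp t^{-d_f/d_w}$ for $t\ge1$, the Gaussian upper bound fails by a power of $t$. So the manifold form of Conjecture B is false.

These surfaces also satisfy the hypotheses of [Fen25, Theorem 1.4], whose local gradient condition follows from the Ricci bound, but not its conclusion. One of the tools of that paper is an interpolation statement, [Fen25, Theorem 3.1]. Remark 2.4 shows directly that this statement fails on the graph underlying our surface.

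The other half of Theorem 1.1 follows from the next two results.

**Theorem 1.3.** *Let $d_w\ge2$, and let $M\in\mathfrak M(d_f,d_w)$ satisfy $(\mathrm R_p)$ for some $p\in[2,\infty)$. If $p>d_s$, or if $p=d_s>2$, then (1.3) holds.*

For $d_w=2$ and $p>d_f$, this goes back to Coulhon [Cou03]. The case $p=2>d_s$ is close to [BCK05]. The example $\mathbb R^n\#\mathbb R^n$, $n\ge2$, shows that the conditions on $p$ cannot be relaxed.

**Theorem 1.4.** *Let $d_w>2$, and let $M\in\mathfrak M(d_f,d_w)$ satisfy (1.3). Then $(\mathrm{RR}_q)$ fails for every $q\in(1,2)$, and $(\mathrm R_p)$ fails for every $p>2$.*

Thus the unboundedness asserted in [Fen25] does hold in our class under two-sided estimates. For $d_w>2$ and $q\in(1,2)$, the theorems also show that $(\mathrm{RR}_q)$ holds on some member of $\mathfrak M(d_f,d_w)$ if $d_s>2$, and on none if $d_s<2$. We do not decide the reverse inequality when $d_s=2$.

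**Outline of the proofs.**

(i) We start with a discrete Laakso space [Laa00, Bar04] of dimension $d_s$ and add one long edge to each box of each scale. These edges reduce distances by a power. They are so sparse that they change $\ell^s$ norms of gradients only by a constant factor when $s<d_s$. Inserting shortcuts while keeping Ahlfors regularity is an idea of Le Donne, Li and Rajala [LLR17]; see [BW25] for Laakso spaces.

(ii) We follow the scheme of [AC05], in which $(\mathrm R_p)$ is deduced from $(\mathrm{RR}_{p'})$ and an estimate for $\Delta u=\operatorname{div}F$. We prove the reverse inequality by Lipschitz truncation, as in [AC05] and the one-dimensional case of [BCC26], but in the metric without shortcuts. We prove the elliptic estimate by perturbation from the Laakso graph, where it reduces to a martingale inequality.

(iii) For Theorem 1.3, we write $P_tf$ near a point as an average of $N$ functions living at different scales. The resulting gain in $N$ is summable, even at $p=d_s$. It shows that $P_tf$ has small variance along short stretches of Brownian paths, which allows us to chain lower bounds.

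(iv) Theorem 1.4 is proved by a large-scale version of the argument of Kajino and Murugan [KM20] for the singularity of energy measures.

Section 2 treats the graphs, Section 3 proves Theorem 1.2, and Section 4 proves the remaining theorems.

**Notation 1.5.** We write $A\lesssim B$ if $A\le CB$ with an inessential constant, and $A\asymp B$ if also $B\lesssim A$. The conjugate exponent of $p$ is $p'$. The mean of $g$ over a set $B$ is $(g)_B$. Graphs may have multiple edges, and their balls are closed.

## 2. Laakso graphs with shortcuts

In this section we build two graphs on the same vertex set and compare their gradients. In Sections 2 and 3 we assume $d_w>2$ and $d_s>2$, and we put $\alpha:=2/d_w\in(0,1)$. Note that $d_s/\alpha=d_f$.

### 2.1. Construction and volume growth

Fix an integer $K\ge3$ with $2\le K^\alpha\le K-1$. By rounding $K^\alpha$ and $K^{d_s-1}$ up or down at each step, choose integers $n_k\in[2,K-1]$ and a bounded sequence of integers $a_k\ge2$ such that
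$$r_k:=n_1\cdots n_k\asymp K^{\alpha k},\qquad a_0\cdots a_{k-1}\asymp K^{(d_s-1)k}.$$
Let $U:=\bigoplus_{j\ge0}\mathbb Z/a_j\mathbb Z$. Write $U=U_k\oplus U^k$, where $U_k$ uses the coordinates $j<k$ and $U^k$ uses the others. Put $W_j:=K^j\mathbb Z\setminus K^{j+1}\mathbb Z$.

Take a copy $\mathbb Z\times\{\xi\}$ of the path graph for each $\xi\in U$. Identify $(x,\xi)$ with $(x,\xi')$ whenever $x\in W_j$ and $\xi,\xi'$ differ only in coordinate $j$. Edges are not identified. This gives the *Laakso graph* $G_0=(V,E_0)$, with distance $\rho$ and balls $B_0(z,r)$.

The vertex $[x,\xi]$ has *height* $x$ and *label* $\xi$, and edges are oriented by increasing height. The group $U$ acts on $G_0$ by translating labels, and it acts freely on edges.

An *interval of level $k$* is a set $I=[iK^k,(i+1)K^k]$ with $i\in\mathbb Z$. At least one of its ends lies in $W_k$. A *box of level $k$* is a subgraph $I\times(\xi+U_k)$ with $\xi\in U^k$. For each box of level $k\ge1$, add one edge, called a *shortcut of level $k$*, from
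$$[\min I+K^{k-1},\,\xi]\qquad\text{to}\qquad[\max I-(n_k-1)K^{k-1},\,\xi].$$
These two heights are distinct and lie in $W_{k-1}$. Hence each height is paired with at most one other height, and each vertex is an end of at most one shortcut.

Call the resulting graph $G$. It has bounded degree. We write $d_G$ for its distance, and $Z_j$ for the set of ends of shortcuts of level at least $j$.

**Lemma 2.1.** *For $z\in V$, $r\ge1$ and $j\ge1$:*

1. *$\#B_0(z,r)\asymp r^{d_s}$ and $\#(Z_j\cap B_0(z,2K^j))\le C$;*
2. *$d_G\lesssim\rho^\alpha$;*
3. *$\#B_G(z,r)\asymp r^{d_f}$.*

*Proof.* (1) Coordinate $j$ of a label can be changed by going to a height in $W_j$ and back, in at most $2K^j$ steps. Therefore
$$\rho(z,z+\zeta)\le K^k\qquad\text{for }\zeta\in U_k. \tag{2.1}$$
So a box of level $k$ has $\rho$-diameter at most $2K^k$. It has $K^k\#U_k\asymp K^{d_sk}$ edges, which gives the lower volume bound.

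The paths of length $K^k$ from $z$ in $G_0$ reach at most three heights in $K^k\mathbb Z$. They can thus change only the coordinates $j<k$ and three others. This gives the upper bound.

Boxes of one level are edge-disjoint. By the volume bounds, $B_0(z,2K^j)$ meets at most $C$ boxes of level $j$. Such a box contains at most four points of $Z_j$: the two ends of its own shortcut, and at each end of $I$ the vertex whose coordinates below $j$ vanish.

(2) If $\xi\in U^k$, the sheet $\mathbb Z\times\{\xi\}$ carries a shortcut over every interval of level $1,\dots,k$. On this sheet, the ends of an interval of level $k$ are joined in $c_k$ steps, where $c_0=1$ and $c_k=n_kc_{k-1}+1$. Since $c_k+1\le n_k(c_{k-1}+1)$, we have $c_k\le2r_k$. From any point of the interval, its left end is reached through at most $K$ intervals of each level $j<k$. So any two points of the interval on this sheet are joined in $Cr_k$ steps.

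For a general label, set the coordinates $j=0,\dots,k-1$ to zero in this order. By the previous paragraph, step $j$ costs at most $Cr_j$. Hence every box of level $k$ has $d_G$-diameter at most $Cr_k$. The ball $B_0(z,K^k)$ is connected and meets at most $C$ such boxes, so its $d_G$-diameter is at most $Cr_k\asymp K^{\alpha k}$.

(3) The lower bound follows from (1) and (2). For the upper bound, cut a path in $G$ at its visits to heights in $K^k\mathbb Z$. A piece between consecutive visits is of one of three kinds:

- it returns to the same height;
- it is a single shortcut of level greater than $k$;
- it crosses an interval of level $k$ without using such a shortcut.

A crossing of level $k$ contains at least $n_k$ crossings of level $k-1$. By induction it has length at least $r_k$.

Consequently, the paths of length less than $r_k$ from $z$ reach at most four heights in $K^k\mathbb Z$: the ends of the initial interval and their partners. They stay over at most eight intervals of level $k$, and they change only the coordinates $j<k$ and four others. They therefore reach at most $CK^{d_sk}\asymp r_k^{d_f}$ vertices. ∎

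### 2.2. Potential estimates

For $f:V\to\mathbb R$, let $\partial f(e)$ be the increment of $f$ along an edge $e$ of $G$, and let $\partial_0f$ be the restriction of $\partial f$ to $E_0$. Define
$$T_jf(z):=K^{j(1-d_s)}\sum_{e\in E_0,\ e\subset B_0(z,2K^j)}|\partial f(e)|.$$
By Lemma 2.1(1) and Hölder's inequality, for $1\le s<\infty$,
$$\|T_jf\|_{\ell^s(V)}\lesssim K^j\|\partial_0f\|_s,\qquad \|T_jf\|_{\ell^s(Z_j)}\lesssim K^{j(1-d_s/s)}\|\partial_0f\|_s. \tag{2.2}$$

**Lemma 2.2.** *Let $k\ge1$ and $\rho(y,z)\le K^k$. Then*
$$|f(y)-f(z)|\lesssim\sum_{j=1}^k\big(T_jf(y)+T_jf(z)\big), \tag{2.3}$$
$$|f(z)|\lesssim\sum_{j=1}^kT_jf(z)+(|f|)_{B_0(z,2K^k)}. \tag{2.4}$$
*Moreover,*
$$\|\partial f\|_s\le C_s\|\partial_0f\|_s\qquad\text{for }1\le s<d_s. \tag{2.5}$$

*Proof.* Let $A_k$ denote averaging over the action of $U_k$. The image in $G_0/U_k$ of a geodesic from $z$ to $y$ contains a simple path with the same ends. The edges of this path are disjoint orbits of size $\#U_k$, and they lie in $B_0(z,2K^k)$ by (2.1). Hence
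$$|A_kf(y)-A_kf(z)|\lesssim T_kf(z). \tag{2.6}$$

For $j\ge1$, there is a vertex with height in $W_{j-1}$ within distance $K^{j-1}$ of $z$. At that vertex $A_jf=A_{j-1}f$. Applying (2.6) at levels $j-1$ and $j$ gives $|A_jf(z)-A_{j-1}f(z)|\lesssim T_jf(z)$. Therefore
$$|f(z)-A_kf(z)|\lesssim\sum_{j=1}^kT_jf(z).$$
Together with (2.6), this proves (2.3). Averaging (2.6) over $y\in B_0(z,K^k)$ gives (2.4).

Finally, apply (2.3) to the ends of each shortcut of level $k$. They belong to $Z_j$ for all $j\le k$. By Minkowski's inequality, the $\ell^s$ norm of $\partial f$ over all shortcuts is at most $C\sum_j\|T_jf\|_{\ell^s(Z_j)}$. For $s<d_s$, (2.2) bounds this by a convergent geometric series. ∎

### 2.3. The Hodge projection on the Laakso graph

**Lemma 2.3.** *Let $p\in(2,\infty)$. For finitely supported $f$,*
$$\|\partial_0f\|_p\le C_p\sup\big\{\langle\partial_0f,\partial_0\phi\rangle:\ \phi\text{ finitely supported},\ \|\partial_0\phi\|_{p'}\le1\big\}.$$

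*Proof.* Let $\Pi$ be the orthogonal projection of $\ell^2(E_0)$ onto the closure of the gradients of finitely supported functions. The martingale differences $D_k:=A_k-A_{k+1}$ commute with $\partial_0$ and $\Pi$. Fix a finitely supported $F$ on $E_0$, and put $F_k:=D_kF$.

In $G_0/U_k$, every vertex with height outside $K^k\mathbb Z$ has degree two. Cut this quotient at the vertices with height in $W_k$. Each piece is then a single path of $K^k$ edges, or a star with a bounded number of such paths as legs. On each piece, decompose
$$F_k=\partial_0\phi_k+H_k,$$
where $\phi_k$ vanishes at the cut vertices and $H_k$ is orthogonal to the gradients of all such functions. Lift $\phi_k$ and $H_k$ to $G_0$. Both are finitely supported.

The decomposition commutes with the action of $U$, so $D_kH_k=H_k$. If $\psi$ is finitely supported, then $D_k\psi$ is $U_k$-invariant and vanishes at heights in $W_k$. Thus
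$$\langle H_k,\partial_0\psi\rangle=\langle H_k,\partial_0D_k\psi\rangle=0.$$
It follows that $\Pi F_k=\partial_0\phi_k$ and $H_k=D_k(F-\Pi F)$.

Let $\mathbb E_k$ denote averaging over the preimages of the pieces. Since $H_k$ is constant on each leg, $|H_k|^2\lesssim\mathbb E_k|H_k|^2\le\mathbb E_k|F_k|^2$. Each preimage has diameter at most $3K^k$ and about $K^{d_sk}$ edges. So $\mathbb E_k$ is dominated by a multiple of the Hardy–Littlewood maximal operator $\mathcal M$ of the doubling space $E_0$. For $w\ge0$, we obtain
$$\sum_k\langle|H_k|^2,w\rangle\lesssim\Big\langle\sum_k|F_k|^2,\mathcal Mw\Big\rangle.$$
The maximal theorem in $\ell^{(p/2)'}$ and Burkholder's square function inequalities give $\|F-\Pi F\|_p\lesssim\|F\|_p$. Being self-adjoint, $\Pi$ is also bounded on $\ell^{p'}$.

Put $\psi_n:=\sum_{k<n}\phi_k$. Then $\partial_0\psi_n=\Pi(F-A_nF)$. Hence $\|\partial_0\psi_n\|_{p'}\lesssim\|F\|_{p'}$ and $\langle\partial_0f,\partial_0\psi_n\rangle\to\langle\partial_0f,F\rangle$. Taking the supremum over $F$ proves the lemma. ∎

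**Remark 2.4.** Let $f$ be supported in a ball of $G$ of radius $r\ge1$. Sum (2.4) over this ball, with $K^k$ a large multiple of $r^{d_w/2}$. This gives $\|f\|_1\lesssim r^{d_w/2}\|\partial f\|_1$. Trivially, $\|f\|_\infty\lesssim r\|\partial f\|_\infty$.

The interpolation asserted in [Fen25, Theorem 3.1] would yield $\|f\|_2\lesssim r^{(d_w+2)/4}\|\partial f\|_2$. However, $f=(K^k-\rho(z,\cdot))_+$ is supported in a ball of radius $r\asymp K^{\alpha k}$, and (2.5) gives $\|f\|_2\gtrsim r^{d_w/2}\|\partial f\|_2$. Since $d_w>2$, the two estimates are incompatible. Adding loops to make the random walk lazy does not affect this.

## 3. The Riesz transform for $p<d_s$

In this section we thicken $G$ to a surface and prove Theorem 1.2.

For each degree $n$ occurring in $G$, fix a Riemannian sphere with $n$ holes whose boundary circles have length one and flat product collars. Replace each vertex $z$ by a copy $J_z$ of the appropriate sphere. Replace each edge $e$ by the flat tube $C_e=(0,\ell_e)\times\mathbb R/\mathbb Z$, where
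$$\ell_e=L\ \text{ for }e\in E_0,\qquad \ell_e=L^2\ \text{ for shortcuts}.$$
The parameter $L\ge1$ will be chosen in Section 3.3. Until then, constants may depend on it.

The resulting surface $M$ is complete and has bounded geometry. It satisfies (1.1) by Lemma 2.1(3).

Let $N_z$ be the union of $J_z$ and the adjacent tubes. For $u$ on $M$, put $\bar u(z):=(u)_{J_z}$. For $f$ on $V$, let $Ef$ equal $f(z)$ on $J_z$ and be affine along each tube. There are finitely many isometry types of $N_z$. Hence, for $1\le s<\infty$ and an edge $e$ with ends $z,z'$,
$$\|u-\bar u(z)\|_{L^s(N_z)}\lesssim\|\nabla u\|_{L^s(N_z)},\qquad|\partial\bar u(e)|\lesssim\|\nabla u\|_{L^s(N_z\cup N_{z'})}. \tag{3.1}$$

### 3.1. The heat kernel

**Proposition 3.1.** *The surface $M$ belongs to $\mathfrak M(d_f,d_w)$.*

*Proof.* By Andres and Barlow [AB15, Theorem 1.12 and Lemma 5.1], the upper estimate with scale function $\Psi$ holds on an unbounded doubling space under the following two conditions.

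- **(FK)** There is $\kappa>0$ such that $\lambda_1(\Omega)\gtrsim\Psi(r)^{-1}\big(m(B(x,r))/m(\Omega)\big)^\kappa$ for all open $\Omega\subset B(x,r)$. Here $\lambda_1$ is the first Dirichlet eigenvalue.
- **(CS)** For each annulus $\mathcal U=B(x,R+r)\setminus B(x,R)$, there is a cutoff function $\Phi$ for $B(x,R)\subset B(x,R+r)$ such that, for all $u$,
$$\int u^2|\nabla\Phi|^2\lesssim\int_{\mathcal U}|\nabla u|^2+\Psi(r)^{-1}\int_{\mathcal U}u^2.$$

*Step 1. Proof of (FK).* By (2.2), (2.4) and (3.1),
$$\|u\|_2\lesssim K^k\|\nabla u\|_2+K^{-kd_s/2}\|u\|_1\qquad\text{for all }k\ge1.$$
For $u\in C_c^\infty(\Omega)$ we have $\|u\|_1\le m(\Omega)^{1/2}\|u\|_2$. Choosing $k$ so that the last term can be absorbed gives $\lambda_1(\Omega)\gtrsim(1\vee m(\Omega))^{-2/d_s}$.

If $m(\Omega)\le1$, the local Sobolev inequality $\|u\|_4^2\lesssim\|u\|_2(\|\nabla u\|_2+\|u\|_2)$ improves this to $\lambda_1(\Omega)\gtrsim m(\Omega)^{-1}$. Thus $\lambda_1(\Omega)\gtrsim1/\Psi(s)$ whenever $m(\Omega)=m(B(x,s))$. This gives (FK) with $\kappa=2/d_f$.

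*Step 2. Proof of (CS).* For bounded $r$, a Lipschitz cutoff suffices. Let $r$ be large. By Lemma 2.1(2), choose $k\ge1$ with $K^{\alpha k}\asymp r$ such that every set
$$N_z^*:=\bigcup\{N_y:y\in B_0(z,2K^k)\}$$
has diameter at most $r/10$. Let $S$ be the set of vertices $z$ for which $J_z$ meets $B(x,R+r/2)$. Put
$$\phi:=(1-K^{-k}\rho(\cdot,S))_+,\qquad\Phi:=E\phi.$$
Then $\Phi=1$ on $B(x,R+r/4)$ and $\Phi=0$ outside $B(x,R+3r/4)$.

Let $Y$ be the set of ends of edges with $\partial\phi\ne0$. For $z\in Y$, we have $N_z^*\subset\mathcal U$ and
$$\max_{e\ni z}|\partial\phi(e)|^2\le K^{-2k}+\sum_{j=1}^kK^{2(j-k)}\mathbf 1_{Z_j}(z).$$
Fix $j\le k$. Apply (2.4) at level $j$, and then (2.2) with $s=2<d_s$, keeping only the balls centred in $Y$. With (3.1), this gives
$$\sum_{z\in Y\cap Z_j}\int_{N_z}u^2\lesssim\int_{\mathcal U}|\nabla u|^2+K^{-jd_s}\int_{\mathcal U}u^2.$$
Multiply by $K^{2(j-k)}$ and sum over $j$. Since $d_s>2$,
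$$\int u^2|\nabla\Phi|^2\lesssim\int_{\mathcal U}|\nabla u|^2+K^{-2k}\int_{\mathcal U}u^2.$$
As $K^{2k}\asymp r^{d_w}$, this is (CS). ∎

### 3.2. The reverse inequality

**Proposition 3.2.** *The surface $M$ satisfies $(\mathrm{RR}_q)$ for every $q\in(1,\infty)$.*

*Proof.* For $q\ge2$, this is dual to $(\mathrm R_{q'})$, which holds by [CJLL26], or by [CCFR17] and Proposition 3.1. Put $\mathcal Sf:=(-\Delta)^{1/2}Ef$. By (2.5), finitely supported $f$ therefore satisfy
$$\|\mathcal Sf\|_s\lesssim\|\partial f\|_s\lesssim\|\partial_0f\|_s\qquad\text{for }2\le s<d_s. \tag{3.2}$$

Let $1<q<2$, $u\in C_c^\infty(M)$ and $w:=u-E\bar u$. Bakry's local inequality [Bak87] and (3.1) give
$$\|(-\Delta)^{1/2}w\|_q\lesssim\|w\|_q+\|\nabla w\|_q\lesssim\|\nabla u\|_q.$$
By (3.1) again, it remains to prove $\|\mathcal Sf\|_q\lesssim\|\partial_0f\|_q$ for finitely supported $f$. Fix $s\in[2,d_s)$ so close to $d_s$ that $\theta:=s'(1-1/d_s)<q$.

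*Step 1. Truncation in the metric $\rho$.* Put
$$h(z):=\sup_{r\ge1}r^{-d_s}\sum_{e\in E_0,\ e\subset B_0(z,r)}|\partial f(e)|.$$
The maximal theorem gives $\|h\|_q\lesssim\|\partial_0f\|_q$. For $\lambda>0$, the set $\Omega:=\{h>\lambda\}$ is finite.

By (2.3), $f$ is $C\lambda$-Lipschitz for $\rho$ on $V\setminus\Omega$. Let $g$ be a $C\lambda$-Lipschitz extension of this restriction, and put $b:=f-g$. By (3.2),
$$\|\mathcal Sg\|_2^2\lesssim\|\partial_0g\|_2^2\lesssim\sum_V(h\wedge\lambda)^2. \tag{3.3}$$

Put $\delta:=\rho(\cdot,V\setminus\Omega)$. For $z\in\Omega$, let $k\ge1$ be minimal with $\delta(z)\le K^k$. Using the value of $h$ at a nearest point of $V\setminus\Omega$, we get
$$T_jf(z)\lesssim K^j\min\{h(z),\lambda K^{d_s(k-j)}\}\qquad\text{for }j\le k.$$
Summing these two geometric series in (2.3) yields
$$|b(z)|\lesssim\lambda\,\delta(z)\,(h(z)/\lambda)^{1-1/d_s}. \tag{3.4}$$

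*Step 2. An estimate away from the support.* Let $v$ and $\Phi$ be compactly supported Lipschitz functions, with $0\le\Phi\le1$ and $\Phi=1$ on the support of $v$. Recall that
$$(-\Delta)^{1/2}v=\frac1{2\sqrt\pi}\int_0^\infty(v-P_tv)\,t^{-3/2}\,dt,$$
as an improper integral in $L^2$. Also $\int(1-\Phi)P_t|v|=\int|v|(\Phi-P_t\Phi)$. Integrating this identity against $t^{-3/2}dt$ gives
$$\int_{\{\Phi=0\}}|(-\Delta)^{1/2}v|\le\big\langle|v|,(-\Delta)^{1/2}\Phi\big\rangle. \tag{3.5}$$

*Step 3. The bad part.* For $i\ge0$, put
$$\Omega_i:=\{2^i\le\delta<2^{i+1}\},\qquad\Omega_i^*:=\{2^{i-1}<\delta<2^{i+2}\},\qquad b_i:=b\mathbf 1_{\Omega_i}.$$
The function $\phi_i:=(1-2^{1-i}\rho(\cdot,\Omega_i))_+$ is supported in $\Omega_i^*\subset\Omega$. Let $\tilde\phi_i(z)$ be the maximum of $\phi_i$ over $z$ and its neighbours in $G$. Since $|\tilde\phi_i-\phi_i|(z)\le\sum_{e\ni z}|\partial\phi_i(e)|$, (2.5) gives
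$$\|\partial\tilde\phi_i\|_s\lesssim\|\partial_0\phi_i\|_s\lesssim2^{-i}(\#\Omega_i^*)^{1/s}.$$

The function $E\tilde\phi_i$ equals one on the support of $Eb_i$. It vanishes outside a set $\Omega^\sharp\subset M$, independent of $i$, with $m(\Omega^\sharp)\lesssim\#\Omega$. By (3.5), (3.2) and (3.4),
$$\int_{M\setminus\Omega^\sharp}|\mathcal Sb_i|\lesssim\|b_i\|_{s'}\,2^{-i}(\#\Omega_i^*)^{1/s}\lesssim\lambda\sum_{\Omega_i^*}(h/\lambda)^\theta.$$
The sets $\Omega_i^*$ have bounded overlap. Summing over $i$ and using (3.3), we obtain from Chebyshev's inequality
$$m(\{|\mathcal Sf|>\lambda\})\lesssim\sum_V\min\{(h/\lambda)^2,(h/\lambda)^\theta\}.$$
Since $\theta<q<2$, integration against $\lambda^{q-1}d\lambda$ gives $\|\mathcal Sf\|_q\lesssim\|h\|_q$. ∎

### 3.3. Proof of Theorem 1.2

**Proposition 3.3.** *Let $2<p<d_s$, and let $L$ be sufficiently large. If $u\in C_c^\infty(M)$ and $F$ is an $L^p$ vector field with $\Delta u=\operatorname{div}F$, then $\|\nabla u\|_p\le C_L\|F\|_p$.*

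*Proof.* In this proof, only the constants written $C_L$ depend on $L$. Put $\omega(z):=\|\nabla u\|_{L^2(J_z)}$. Both $\omega$ and $\bar u$ are finitely supported. The trace and Poincaré inequalities give
$$\|u-\bar u(z)\|_{L^2(\partial J_z)}\le C\omega(z). \tag{3.6}$$

*Step 1. The discrete equation.* For an edge $e$ from $z$ to $z'$, let $X_e$ be the unit vector field along $C_e$. By (3.6),
$$\int_{C_e}(\nabla u-F)\cdot X_e=\partial\bar u(e)+\eta(e),\qquad|\eta(e)|\le C(\omega(z)+\omega(z'))+\int_{C_e}|F|.$$
Test the equation with $E\phi$, where $\phi$ is finitely supported. This gives
$$\sum_e\ell_e^{-1}\big(\partial\bar u(e)+\eta(e)\big)\partial\phi(e)=0.$$
After multiplication by $L$,
$$|\langle\partial_0\bar u,\partial_0\phi\rangle|\le\big(\|\eta\|_p+L^{-1}\|\partial\bar u\|_p\big)\|\partial\phi\|_{p'}.$$
Now apply Lemma 2.3, and use (2.5) at both $p$ and $p'$. We obtain
$$\|\partial\bar u\|_p\le C\|\omega\|_p+CL^{-1}\|\partial\bar u\|_p+C_L\|F\|_p. \tag{3.7}$$

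*Step 2. The junctions.* On $C_e$, write $u=u_1+u_2$, where $u_1$ is harmonic and $u_2$ vanishes on the boundary. Then $\|u_2\|_2\le\ell_e\|\nabla u_2\|_2\le\ell_e\|F\|_{L^2(C_e)}$. The integral of $(u_1-\bar u(z))^2$ over a cross-section is convex along the tube. With (3.6), this gives
$$\int_{C_e}|u-\bar u(z)|^2\le C\ell_e\big(\omega(z)^2+\omega(z')^2+|\partial\bar u(e)|^2\big)+2\ell_e^2\int_{C_e}|F|^2. \tag{3.8}$$
Caccioppoli's inequality with the cutoff $E\mathbf 1_{\{z\}}$ reads
$$\omega(z)^2\le C\sum_{e\ni z}\ell_e^{-2}\int_{C_e}|u-\bar u(z)|^2+C\int_{N_z}|F|^2.$$
Inserting (3.8) and using $\ell_e\ge L$, we get
$$\|\omega\|_p\le CL^{-1/2}\big(\|\omega\|_p+\|\partial\bar u\|_p\big)+C_L\|F\|_p. \tag{3.9}$$

*Step 3. Conclusion.* For large $L$, (3.7) and (3.9) imply $\|\omega\|_p+\|\partial\bar u\|_p\le C_L\|F\|_p$. By (3.8) and the Poincaré inequality on $J_z$,
$$\sum_z\|u-\bar u(z)\|_{L^2(N_z)}^p\le C_L\|F\|_p^p.$$
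Let $N_z'$ be the union of $J_z$ and the nearer halves of the adjacent tubes. Interior elliptic regularity gives
$$\|\nabla u\|_{L^p(N_z')}\le C_L\big(\|u-\bar u(z)\|_{L^2(N_z)}+\|F\|_{L^p(N_z)}\big).$$
The sets $N_z'$ cover $M$, so summing the $p$-th powers finishes the proof. ∎

*Proof of Theorem 1.2.* Fix $L$ as in Proposition 3.3, and let $u\in C_c^\infty(M)$. By Proposition 3.2, every $\phi\in C_c^\infty(M)$ satisfies
$$\Big|\int\nabla u\cdot\nabla\phi\Big|=\big|\langle(-\Delta)^{1/2}u,(-\Delta)^{1/2}\phi\rangle\big|\lesssim\|(-\Delta)^{1/2}u\|_p\|\nabla\phi\|_{p'}.$$
The Hahn–Banach theorem provides $F$ with $\operatorname{div}F=\Delta u$ and $\|F\|_p\lesssim\|(-\Delta)^{1/2}u\|_p$. Proposition 3.3 now gives $(\mathrm R_p)$.

Interpolating the linear operator $\nabla(-\Delta)^{-1/2}$ gives $(\mathrm R_q)$ for $2\le q\le p$, and [CJLL26] covers $q<2$. Propositions 3.1 and 3.2 supply the remaining assertions. ∎

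## 4. Failure of the Riesz transform

In this section, $M$ is an arbitrary member of $\mathfrak M(d_f,d_w)$ with $d_w\ge2$. We first derive the lower estimate from the Riesz inequality, and then show that the two together force $d_w=2$.

Integrating (1.2) over annuli gives
$$P_t\mathbf 1_{M\setminus B(z,\Lambda t^{1/d_w})}(z)\le Ce^{-c\Lambda}\qquad\text{for }t\ge1,\ \Lambda>0. \tag{4.1}$$
We also use the identity
$$P_s(g^2)-(P_sg)^2=2\int_0^sP_\tau\big(|\nabla P_{s-\tau}g|^2\big)\,d\tau\qquad\text{for }g\in L^2\cap L^\infty. \tag{4.2}$$

### 4.1. A variance estimate

**Lemma 4.1.** *Under the hypotheses of Theorem 1.3, there is $\gamma>0$ with the following property. If $f\in L^2$, $|f|\le1$, $z\in M$ and $1\le s\le t/8$, then*
$$\int p_s(z,y)\,|P_{t-s}f(y)-P_tf(z)|^2\,dm(y)\le C\big(\log(t/s)\big)^{-\gamma}.$$

*Proof.* Put $e(\tau):=P_\tau(|\nabla P_{t-\tau}f|^2)(z)$. By (4.2), the left-hand side equals $2\int_0^se(\tau)\,d\tau$.

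Fix $\sigma\in[1,t/8]$, and consider the quadratic form
$$Q(g):=\int_\sigma^{2\sigma}P_\tau\big(|\nabla P_{2\sigma-\tau}g|^2\big)(z)\,d\tau.$$
It satisfies two bounds:
$$Q(g)\le P_{2\sigma}(g^2)(z),\qquad Q(g)\lesssim\sigma^{1-d_s/p}\|(-\Delta)^{1/2}g\|_p^2. \tag{4.3}$$
The first follows from (4.2). The second follows from Jensen's inequality, the bound $p_\tau\lesssim\sigma^{-d_s/2}$, and $(\mathrm R_p)$.

Take $g:=P_{t-2\sigma}f$, so that $Q(g)=\int_\sigma^{2\sigma}e$. Let $N:=\lfloor\log_4(t/(2\sigma))\rfloor\ge1$ and $t_j:=4^j\sigma$. For $1\le j\le N$, the semigroup property gives $g=P_{t_j}f_j$ with $|f_j|\le1$. For $\Lambda\ge1$, put
$$B_j:=B(z,\Lambda t_j^{1/d_w}),\qquad v:=\frac1N\sum_{j=1}^NP_{t_j}(f_j\mathbf 1_{B_j}).$$
By Jensen's inequality, $(g-v)^2\le N^{-1}\sum_jP_{t_j}\mathbf 1_{M\setminus B_j}$. Hence (4.1) and (4.3) give $Q(g-v)\lesssim e^{-c\Lambda}$.

Put $g_j:=(-\Delta)^{1/2}P_{t_j}(f_j\mathbf 1_{B_j})$ and $\mu_j:=\Lambda^{d_f}t_j^{d_s/2}$. By analyticity of the semigroup,
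$$\|g_j\|_a\le C_a\,t_j^{-1/2}\mu_j^{1/a}\qquad\text{for every }a\in(1,\infty).$$
Use this for two exponents $a_0<p<a_1$. The numbers $\mu_j^{1/a_0-1/a_1}$ form a geometric progression with fixed ratio. The $J$-method of real interpolation with these parameters [BL76, Theorems 3.3.1 and 5.2.1] gives
$$\Big\|\sum_jg_j\Big\|_p^p\lesssim\sum_jt_j^{-p/2}\mu_j=\Lambda^{d_f}\sigma^{(d_s-p)/2}\sum_{j=1}^N2^{j(d_s-p)}.$$
By (4.3), $Q(v)\lesssim\Lambda^{2d_f/p}N^{-\kappa}$, where $\kappa=2$ if $p>d_s$ and $\kappa=2-2/p$ if $p=d_s$. Our hypotheses ensure that $\kappa>1$.

Let $\Lambda$ be a large multiple of $\log(N+1)$, and fix $\gamma\in(0,\kappa-1)$. Since $Q(g)\le2Q(v)+2Q(g-v)$,
$$\int_\sigma^{2\sigma}e(\tau)\,d\tau\lesssim\big(\log(t/\sigma)\big)^{-1-\gamma}. \tag{4.4}$$

Finally, the lower Ricci bound gives $|\nabla P_1w|^2\le CP_1(|\nabla w|^2)$. Hence $e(\tau)\le Ce(\tau+1)$ for $\tau\in[0,1]$, and $\int_0^1e\le C\int_1^2e$. Summing (4.4) over $\sigma=2^i\in[1,s]$ proves the lemma. ∎

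### 4.2. Proof of Theorem 1.3

*Step 1. Chains of bounded length.* Fix a large $t$ and a ball $B=B(x,t^{1/d_w})$. Write $k_\tau:=t^{d_s/2}p_\tau$, so that $k_\tau\le C$ for $\tau\ge t$.

Let $y_1,\dots,y_n\in B$. By (4.1), the function $\sum_ip_t(y_i,\cdot)$ has integral at least $n/2$ over a fixed dilate of $B$. The Cauchy–Schwarz inequality gives a constant $a>0$ such that
$$\sum_{i,j}k_{2t}(y_i,y_j)\ge2an^2. \tag{4.5}$$

Call $y,y'\in B$ *linked* if $k_{2t}(y,y')>a$. By (4.5) with $n=1$ and continuity, each point is linked to itself and to all nearby points. Since $B$ is connected, any two of its points are joined by a chain of links.

By (4.5), a pairwise unlinked family has at most $C/a$ elements. The points with even index in a shortest chain form such a family. So there is $n_0$, independent of $t$ and $x$, such that any two points of $B$ are joined by a chain $z_0,\dots,z_{n_0}$, with repetitions allowed.

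*Step 2. Propagation along a chain.* We claim that, for large $t$,
$$k_{\theta_it}(z_0,z_i)\ge c_i,$$
where $\theta_i\ge2$ and $c_i\in(0,a]$ do not depend on $t$ or on the chain. This holds for $i=1$ with $\theta_1=2$ and $c_1=a$.

Assume the claim for $i$. Apply Lemma 4.1 at $z_i$, with $s=\delta t$, to the bounded functions $k_{(\theta_i-1)t}(z_0,\cdot)$ and $k_t(\cdot,z_{i+1})$. Choose $\delta\le1/8$ small in terms of $c_i$, and assume $\delta t\ge1$. By Chebyshev's inequality, the set of $y$ with
$$k_{\theta_it-s}(z_0,y)\ge c_i/2\qquad\text{and}\qquad k_{2t-s}(y,z_{i+1})\ge c_i/2$$
has mass at least $1/2$ for $p_s(z_i,\cdot)\,dm$. By (1.2), its volume is at least $c(\delta t)^{d_s/2}$. The semigroup property gives
$$k_{(\theta_i+2-2\delta)t}(z_0,z_{i+1})\ge c\,\delta^{d_s/2}c_i^2.$$
This proves the claim for $i+1$.

The case $i=n_0$ gives (1.3) for large times. For bounded times, (1.3) follows from the Ricci bound [LY86]. ∎

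### 4.3. Proofs of Theorems 1.4 and 1.1

*Proof of Theorem 1.4.* The two-sided estimates imply the Poincaré and cutoff Sobolev inequalities with scale function $\Psi$; see [KM20, Theorem 2.8]. Thus there is $A\ge1$ such that, for smooth $u$, $r\ge1$ and $b\in\mathbb R$,
$$\big(|u-(u)_{B(x,r)}|^2\big)_{B(x,r)}\lesssim r^{d_w}\big(|\nabla u|^2\big)_{B(x,Ar)}, \tag{4.6}$$
$$\big(|\nabla u|^2\big)_{B(x,r)}\lesssim r^{-d_w}\big(|u-b|^2\big)_{B(x,2r)}+r^{d_w}\|\Delta u\|_\infty^2. \tag{4.7}$$
The second is Caccioppoli's inequality. It is obtained by testing $\Delta u$ against $\Phi^2(u-b)$, where $\Phi$ is the cutoff in the cutoff Sobolev inequality.

Suppose that $(\mathrm{RR}_q)$ holds for some $q\in(1,2)$. Fix $o\in M$ and let $R$ be large. All constants below are independent of $R$.

*Step 1. A function whose gradient is spread out.* Put $t:=\kappa R^{d_w}$ and
$$v:=\frac1t\int_t^{2t}P_\tau\mathbf 1_{B(o,2R)}\,d\tau,\qquad u:=R^{d_w/2}v.$$
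By (4.1), we can fix $\kappa$ so small that $v\ge2/3$ on $B(o,R)$ and $v\le1/3$ outside $B(o,3R)$. Moreover,
$$\|\Delta u\|_\infty\lesssim R^{-d_w/2},\qquad\|\nabla u\|_2^2\lesssim R^{d_f}.$$

Let $\phi:=\chi(v)$, where $\chi$ is smooth and non-decreasing, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. By (1.2), $P_T\phi\le1/2$ when $T$ is a large multiple of $R^{d_w}$. Analyticity and $(\mathrm{RR}_q)$ give
$$R^{d_f/q}\lesssim\|\phi-P_T\phi\|_q\lesssim\sqrt T\,\|(-\Delta)^{1/2}\phi\|_q\lesssim\|\nabla u\|_{L^q(B(o,3R))}.$$
Since $q<2$, Hölder's inequality and the $L^2$ bound give $c_0>0$ such that
$$\Sigma_0:=\{x\in B(o,3R):|\nabla u(x)|\ge c_0\}\qquad\text{satisfies}\qquad m(\Sigma_0)\ge c_0R^{d_f}.$$

Let $\Sigma$ be the set of $x\in\Sigma_0$ such that
$$\lambda^{-1}\le\big(|\nabla u|^2\big)_{B(x,r)}\le\lambda\qquad\text{for all }r\in(0,R].$$
By the maximal theorem, the upper bound fails on a set of volume at most $CR^{d_f}/\lambda$.

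By Vitali's lemma, the points of $\Sigma_0$ where the lower bound fails are covered by balls $B_i$ with $(|\nabla u|^2)_{B_i}<1/\lambda$ and $\sum_im(B_i)\lesssim R^{d_f}$. These points have volume at most $c_0^{-2}\sum_i\int_{B_i}|\nabla u|^2\lesssim R^{d_f}/\lambda$. We fix $\lambda$ so large that $m(\Sigma)\ge c_0R^{d_f}/2$.

*Step 2. The set $\Sigma$ is porous.* We claim that there is $\varepsilon\in(0,1)$ with the following property. If $x\in\Sigma$ and $1/\varepsilon\le r\le\varepsilon R$, then $B(x,2r)$ contains a point at distance at least $s:=\varepsilon r$ from $\Sigma$.

Suppose not. For small $\varepsilon$, (4.6) then gives
$$\big(|u-(u)_{B(y,2s)}|^2\big)_{B(y,2s)}\lesssim\lambda s^{d_w}\qquad\text{for every }y\in B(x,2r).$$
Following a geodesic from $x$ to $y$ in at most $3/\varepsilon$ steps of length at most $s$, we obtain
$$|(u)_{B(y,s)}-(u)_{B(x,s)}|\lesssim\varepsilon^{-1}(\lambda s^{d_w})^{1/2}.$$
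Cover $B(x,2r)$ by balls of radius $s$ with bounded overlap. With $b:=(u)_{B(x,s)}$, we get
$$\big(|u-b|^2\big)_{B(x,2r)}\lesssim\lambda\varepsilon^{d_w-2}r^{d_w}.$$
Now (4.7) gives $\lambda^{-1}\lesssim\lambda\varepsilon^{d_w-2}+\varepsilon^{d_w}$. Since $d_w>2$, this is false for small $\varepsilon$. The claim follows.

*Step 3. Counting scales.* For $r\in[1/\varepsilon,\varepsilon R]$, put
$$H_r:=\{y:\varepsilon r/2\le d(y,\Sigma)\le3r\}\subset B(o,6R).$$
Apply Step 2 at the points of a maximal $6r$-separated subset of $\Sigma$. This produces at least $c\,m(\Sigma)r^{-d_f}$ disjoint balls of radius $\varepsilon r/2$ in $H_r$. Hence $m(H_r)\gtrsim\varepsilon^{d_f}R^{d_f}$.

The sets $H_r$ are pairwise disjoint when $r$ runs through a geometric progression of ratio $7/\varepsilon$. The number of its terms in $[1/\varepsilon,\varepsilon R]$ tends to infinity with $R$. This contradicts $m(B(o,6R))\lesssim R^{d_f}$.

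Thus $(\mathrm{RR}_q)$ fails for every $q\in(1,2)$. By duality, $(\mathrm R_p)$ fails for every $p>2$. ∎

*Proof of Theorem 1.1.* If $2<p<d_s$, apply Theorem 1.2. If $p>2$ and $p\ge d_s$, a manifold in $\mathfrak M(d_f,d_w)$ satisfying $(\mathrm R_p)$ would satisfy (1.3) by Theorem 1.3. This contradicts Theorem 1.4. ∎
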